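\documentclass[10pt, oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathbb T}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\IC}{\mathrm{IndCoh}}
\newcommand{\Flat}{\mathrm{Flat}}
\newcommand{\Arth}{\mathrm{Arth}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Amod}{\mathcal A\text{-mod}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
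\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{A Residue Formula for Local Operators\\ and the Origin of Nilpotent Singular Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elliott and Yoo showed that restricting the boundary conditions of B-twisted $\mc N=4$ gauge theory to a vacuum in $\h^*/W$ imposes a singular support condition, and that the vacuum $0$ gives the nilpotent condition of Arinkin and Gaitsgory. We give a short proof of this theorem. On a chart, the local operator attached to an invariant polynomial $p$ equals the singular support operator attached to the function $p(\phi(x))$ of the Arthur parameter $\phi$. After framing at $x$ it is enough to check this for linear $p$, where it is the computation of one residue. The theory of global complete intersection stacks is not needed, and all vacua are treated at once.
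\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Goals}
The spectral side of the geometric Langlands correspondence is the category of ind-coherent sheaves with nilpotent singular support on the stack $\Flat_G(C)$ of flat $G$-bundles on a curve \cite{AG}. Elliott and Yoo \cite{EY} found a meaning for this condition in the gauge theory of Kapustin and Witten \cite{KW}. In their model the boundary conditions form the whole category $\mc B=\IC(\Flat_G(C))$. The line operators form the spectral Hecke category, which acts on $\mc B$ at a point $x\in C$. The local operators form the endomorphism algebra $\mc A$ of the trivial line. A vacuum is a point of the spectrum of $\mc A$, and it selects the boundary conditions supported at that point.

Their main theorem identifies this support condition with a singular support condition. The first is defined globally, by convolution, and the second is defined chart by chart, by Hochschild cohomology. Our goal is to prove the theorem by showing that the operators which define the two conditions are the same.

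\subsection{Hecke Symmetry and Singular Support}
Let us recall how the comparison has been made before. For conical conditions it goes back to Arinkin and Gaitsgory \cite[Sections 9 and 12]{AG}. The interpretation of the nilpotent condition through local operators also appears, in the Betti setting, in work of Ben-Zvi and Nadler \cite[Remark 3.16]{BZN}. Elliott and Yoo reach the non-zero vacua by adjoining an invertible parameter $t$ of degree 2. Their proof \cite[Section 3.4 and Appendix A]{EY} follows that of Arinkin and Gaitsgory, and rests on three results.
\begin{enumerate}
\item The stack of connections with a simple pole is smooth near $\Flat_G(C)$, so that the latter is a global complete intersection \cite[Proposition 10.6.6]{AG}.
\item Koszul duality for the associated groupoid is an equivalence of categories which turns singular support into support \cite[Section 9.1]{AG}.
\item Categories with prescribed singular support on such a stack are given by relative tensor product formulas \cite[Proposition 8.4.14, Lemma 9.2.6]{AG}.
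\end{enumerate}
The arguments for the last two are then run again in the presence of $t$. Later work of Beraldo \cite{Beraldo} and of Beraldo, Lin and Reeves \cite{BLR} places singular support in a richer theory of categorical actions.

We will need none of the three results, and no replacement for them. We compare two ring homomorphisms, which can be done on generators. Since the outcome is an equality of operators, adjoining $t$ requires no further argument.

The tools we use are old. Degree 2 operators on complete intersections are due to Gulliksen \cite{Gulliksen} and Eisenbud \cite{Eisenbud}. The action of the shifted tangent complex on sheaves through the Atiyah class is due to Kapranov \cite{Kapranov}. The description of supports by telescopes comes from Benson, Iyengar and Krause \cite{BIK} and from \cite[Section 3]{AG}. The closest relative of our formula that we know is in recent work of Chen and Wang on the Gross--Prasad conjecture \cite[Section 2]{CW}, where a local Atiyah class is compared with the global one for the stack of local systems. We claim no novelty for the idea of such a comparison, and we do not use their result. Our contribution is the short, direct route from the definitions to the theorem below.

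\subsection{Method and Results}
Throughout, $G$ is a connected complex reductive group with Cartan subalgebra $\h$ and Weyl group $W$, and $C$ is a smooth connected projective curve with a point $x$. Let $\chi\colon\g^*\to\h^*/W$ be the Chevalley map. The stack $\Arth_G(C)$ classifies flat bundles $(P,\nabla)$ with a flat section $\phi$ of $\g_P^*$. For a closed subset $V\subset\h^*/W$, let $\Arth^V_G(C)$ be the locus where $\chi(\phi(x))\in V$. As $\chi^{-1}(0)$ is the nilpotent cone, $\Arth^0_G(C)$ is the global nilpotent cone $\mc N_G$.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item The $\mathbb E_2$-algebra $\mc A$ is equivalent to the commutative algebra $\OO(\h^*[2]/W)=\Sym(\g[-2])^G$, and the refined moduli space of vacua $\Spec H^0(\mc A[t,t^{-1}])$ is $\h^*/W$. In particular $\OO(\h^*[2]/W)$ acts canonically on $\mc B$, and $\OO(\h^*/W)$ acts canonically on $\mc B[t,t^{-1}]$.
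\item For every closed subset $V\subset\h^*/W$ there is an equality of full subcategories of $\mc B[t,t^{-1}]$,
\[\mc B[t,t^{-1}]_V=\IC_{\Arth^V_G(C)[t,t^{-1}]}(\Flat_G(C))[t,t^{-1}].\]
\item If $V$ is conical, then $\mc B_V=\IC_{\Arth_G^V(C)}(\Flat_G(C))$ in the $\mathbb Z$-graded sense. In particular
\[\mc B_0=\IC_{\mc N_G}(\Flat_G(C)).\]
\end{enumerate}
\end{theorem}

The main theorem of \cite{EY} is the case where $V$ is a point. As in that paper, the passage from the gauge theory to the pair $(\mc A,\mc B)$ is a modelling assumption, and the theorem is a statement about this pair.

Here is the idea of the proof. Take a chart $S\to\Flat_G(C)$ on which the fiber of $P$ at $x$ is trivialized. Over $S$, the action of the invariant polynomials extends to an action of all of $\Sym(\g[-2])$. This larger algebra is generated by $\g$, and an element $\xi\in\g$ acts through the Atiyah class of the infinitesimal Hecke modification in the direction $\xi$. Singular support is also defined by Atiyah classes. So all that is left is to pair this modification with $\phi$, and the answer is the residue $\langle\phi(x),\xi\rangle$.

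\begin{remark}[Conventions and inputs]
Stacks are derived and locally almost of finite type over $\CC$. All dg categories are cocomplete, and $\mc C[t,t^{-1}]$ means $\mc C\otimes\CC[t,t^{-1}]\text{-mod}$. For an object or a functor $M$ we write $\Ext^\bullet(M)$ for the graded ring $H^\bullet\End(M)$. A \emph{chart} is a smooth map from an affine derived scheme.

We use the basic formalism of ind-coherent sheaves \cite{GR}. The functor $f^!$ is continuous and symmetric monoidal for $\otimes^!$, and it satisfies smooth descent. If $f$ is schematic and proper, the left adjoint $f_*$ satisfies base change and the projection formula. We also use Serre duality, Chevalley's theorem that $\Sym(\g)^G\cong\OO(\h^*/W)$ is a polynomial ring, and the standard description of $\Flat_G(C)$ recalled in Section \ref{flat_section}.
\end{remark}

\subsection{Outline of the Paper}
In Section \ref{support_section} we recall the two support conditions and construct the operators that we will compare. In Section \ref{local_section} we specialize to $\Flat_G(C)$, prove the residue formula, and deduce Theorem \ref{main}. Section \ref{consequences_section} records two consequences. Appendix \ref{appendix} verifies two standard reformulations of definitions, neither of which involves the curve or the group.

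\section{Support Conditions and Atiyah Classes}\label{support_section}

\subsection{Restricting a dg Category}
In this subsection $\mc A$ is any $\mathbb E_2$-algebra acting on a dg category $\mc C$. An element $a\in H^{2d}(\mc A)$ gives a natural map $\mc F\to\mc F[2d]$ for $\mc F\in\mc C$, and hence a telescope
\[\mc F[a^{-1}]=\operatorname{colim}\big(\mc F\xrightarrow{a}\mc F[2d]\xrightarrow{a}\mc F[4d]\to\cdots\big).\]

\begin{definition}[{\cite[Section 2.2.2]{EY}}]\label{restriction_def}
Let $I\subset H^{\mathrm{even}}(\mc A)$ be the ideal generated by homogeneous elements $a_1,\dots,a_m$. Let $\Amod_I$ consist of the modules all of whose cohomology classes are killed by some power of $I$. The \emph{restriction} of $\mc C$ to the zero locus of $I$ is $\Amod_I\otimes_{\Amod}\mc C$. It depends only on the radical of $I$.
\end{definition}

\begin{lemma}\label{telescope}
The restriction embeds in $\mc C$ as the full subcategory of objects $\mc F$ such that $\mc F[a_i^{-1}]=0$ for all $i$.
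\end{lemma}

This is formal and well known. We include a proof in Appendix \ref{telescope_appendix}.

Non-conical subsets are handled as in \cite{EY}. If $c=\sum c_d$ is an element of an evenly graded ring, with $c_d$ in degree $2d$, we put
\[\widetilde c=\sum t^{-d}c_d,\]
which has degree $0$. Restriction to the zero locus of possibly inhomogeneous elements $c$ means restriction of $\mc C[t,t^{-1}]$ with respect to the elements $\widetilde c$.

\subsection{Operators from Shifted Tangent Vectors}
For a finite-dimensional vector space $E$, let $\Omega E=0\times_E0=\Spec\Lambda$, where $\Lambda=\Sym(E^*[1])$. Let $\delta_E\in\IC(\Omega E)$ be the skyscraper sheaf.

\begin{lemma}\label{ext}
There is a $\mathrm{GL}(E)$-equivariant ring isomorphism $\Ext^\bullet(\delta_E)\cong\Sym(E[-2])$. For a linear map $j\colon E'\to E$, the functor $(\Omega j)_*$ induces $\Sym(j)$ on these rings.
\end{lemma}

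\begin{proof}
Resolve the $\Lambda$-module $\CC$ by the Koszul complex $R_E=\Lambda\otimes\Sym(E^*[2])$. Differentiation of the second factor along elements of $E$ gives commuting closed $\Lambda$-linear operators of degree 2. This defines an algebra map $\Sym(E[-2])\to\End_\Lambda(R_E)$. Its composite with the quasi-isomorphism $\End_\Lambda(R_E)\to\Hom_\Lambda(R_E,\CC)$ is bijective, which proves the first claim. The second holds because the restriction map $R_E\to R_{E'}$ intertwines differentiation along $j(\xi)$ with differentiation along $\xi$.
\end{proof}

Both support conditions will come from the following construction. Let $S$ be affine, let $b\colon S\times\Omega E\to X$ be a map to a stack, and let $b_0\colon S\to X$ be its restriction along $i\colon S\times 0\to S\times\Omega E$. Each $M\in\IC(\Omega E)$ defines a functor
\[\Phi_b(M)\colon\IC(X)\to\IC(S),\qquad \mc F\mapsto\pr_{S*}\big(\pr_{\Omega E}^!M\otimes^!b^!\mc F\big).\]
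Base change gives $\pr_{\Omega E}^!\delta_E\cong i_*\omega_S$, so $\Phi_b(\delta_E)\cong b_0^!$ by the projection formula. Applying $\Phi_b$ to endomorphisms of $\delta_E$, we obtain a ring homomorphism
\[\rho_b\colon\Sym(E[-2])\to\Ext^\bullet(b_0^!).\]

Now put $D=\Omega\CC=\Spec\CC[\varepsilon]$, where $\varepsilon$ has degree $-1$, and let $\beta\in\Ext^2(\delta_\CC)$ be the generator given by Lemma \ref{ext}. Let $X$ have perfect cotangent complex, and let $f\colon S\to X$ be a map. By the definition of the tangent complex, $H^1(S;f^*\TT_X)$ is the set of homotopy classes of extensions of $f$ to $S\times D$.

\begin{definition}
The \emph{Atiyah class} of $\theta\in H^1(S;f^*\TT_X)$ is $\at(\theta)=\rho_\theta(\beta)\in\Ext^2(f^!)$.
\end{definition}

Given $b$ as above and $\xi\in E$, write $db(\xi)\in H^1(S;b_0^*\TT_X)$ for the restriction of $b$ along $1\times\Omega\xi\colon S\times D\to S\times\Omega E$. We denote the composite of a natural transformation with a functor by juxtaposition.

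\begin{lemma}\label{natural}
For maps $g\colon X\to X'$ and $h\colon S'\to S$, and for $\xi\in E$, we have
\[\text{\upshape(i) }\ \at(dg(\theta))=\at(\theta)\,g^!,\qquad
\text{\upshape(ii) }\ \at(h^*\theta)=h^!\,\at(\theta),\qquad
\text{\upshape(iii) }\ \rho_b(\xi)=\at(db(\xi)).\]
\end{lemma}

\begin{proof}
There are isomorphisms, natural in $M$,
\[\Phi_{g\circ b}(M)\cong\Phi_b(M)\,g^!,\qquad
\Phi_{b\circ(h\times1)}(M)\cong h^!\,\Phi_b(M),\qquad
\Phi_{b\circ(1\times\Omega j)}(M)\cong\Phi_b((\Omega j)_*M).\]
The first is functoriality of pullback, the second is base change, and the third is base change followed by the projection formula. When $M$ is the skyscraper they respect our identifications with pullback functors, because base change isomorphisms compose. Now evaluate on $\beta$. For (i) and (ii) take $b=\theta$. For (iii) take $j=\xi\colon\CC\to E$, so that $(\Omega j)_*\beta=\xi$ by Lemma \ref{ext}.
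\end{proof}

\subsection{Singular Support}\label{ss_section}
Let $S$ be a quasi-smooth affine derived scheme. Its scheme of singularities has the graded coordinate ring
\[\OO(\Sing(S))=\Sym_{H^0(S;\OO_S)}H^1(S;\TT_S),\]
with $H^1(S;\TT_S)$ placed in degree 2. Singular support is defined by the ring homomorphism
\[\sigma_S\colon\OO(\Sing(S))\to\mathrm{HH}^\bullet(S)=\Ext^\bullet(\mathrm{id}_{\IC(S)})\]
under which a function acts by multiplication and $\theta\in H^1(S;\TT_S)$ acts by its Hochschild--Kostant--Rosenberg class. That class is $\at(\theta)$. Appendix \ref{hkr_appendix} checks this against the wording of the definition in \cite{AG}.

Let $X$ be a quasi-smooth stack and $f\colon S\to X$ a chart. The relative tangent complex has no cohomology in positive degrees, so $df\colon H^1(S;\TT_S)\to H^1(S;f^*\TT_X)$ is an isomorphism. We use it to identify these two groups, and so to identify $\Sing(S)$ with the pullback of $\Sing(X)$. Lemma \ref{natural}(i) then reads
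\begin{equation}\label{chart}
\at(\theta)=\sigma_S(\theta)\,f^!\qquad\text{for }\theta\in H^1(S;f^*\TT_X).
\end{equation}
For a smooth map $h\colon S'\to S$ of affine schemes we also have
\begin{equation}\label{change}
h^!\,\sigma_S(c)=\sigma_{S'}(h^*c)\,h^!\qquad\text{for }c\in\OO(\Sing(S)).
\end{equation}
Indeed, both sides are ring homomorphisms in $c$. They agree on functions on $S$, and they agree on $H^1(S;\TT_S)$ by Lemma \ref{natural}(ii) and \eqref{chart}.

\begin{definition}[\cite{AG,EY}]\label{ss_def}
Let $Y\subset\Sing(X)$ be closed. An object $\mc F\in\IC(X)[t,t^{-1}]$ lies in $\IC_{Y[t,t^{-1}]}(X)[t,t^{-1}]$ if, for every chart $f\colon S\to X$, the object $f^!\mc F$ lies in the restriction of $\IC(S)[t,t^{-1}]$ with respect to the elements $\sigma_S(\widetilde c_i)$, where the $c_i$ are equations for the preimage of $Y$ in $\Sing(S)$. If $Y$ is conical, $\IC_Y(X)$ is defined in the same way, using homogeneous equations and omitting $t$.
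\end{definition}

\section{Local Operators and Arthur Parameters}\label{local_section}

\subsection{Flat Bundles and the Hecke Action}\label{flat_section}
Write $Z=\Flat_G(C)$, and let $K_C$ be the canonical bundle. We first recall the objects that enter the statement of the theorem, following \cite[Sections 10 and 12]{AG} and \cite[Section 3.2]{EY}.

If $f\colon S\to Z$ classifies $(P,\nabla)$, then
\[f^*\TT_Z=\Gamma\big(S\times C;\ \g_P\xrightarrow{\nabla}\g_P\otimes K_C\big)[1],\]
where the second term records the variations of $\nabla$ with $P$ fixed. Thus $Z$ is quasi-smooth, and Serre duality identifies $\Sing(Z)$ with $\Arth_G(C)$. Under this identification, the image in $H^1(S;f^*\TT_Z)$ of a class $\lambda\in H^1(S\times C;\g_P\otimes K_C)$ is the function
\begin{equation}\label{serre}
\phi\mapsto\textstyle\int_C\langle\phi,\lambda\rangle.
\end{equation}
Here $\int_C\colon H^1(C;K_C)\to\CC$ is the trace. It is inverse to the connecting map of the residue sequence
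\begin{equation}\label{residue_sequence}
0\to K_C\to K_C(x)\xrightarrow{\mathrm{Res}}\CC_x\to0.
\end{equation}

Let $Z^{\RS}$ be the stack of bundles with a connection having at most a simple pole at $x$. If we take a regular connection $\nabla$ on $P$ as origin, the regular connections on $P$ are the points of the complex $\Gamma(S\times C;\g_P\otimes K_C)$. Those with a pole are the points of $\Gamma(S\times C;\g_P\otimes K_C(x))$, and their residue is computed by the map in \eqref{residue_sequence}. The residue defines a map $Z^{\RS}\to\g/G$, and $Z=Z^{\RS}\times_{\g/G}BG$. We will use nothing about $Z^{\RS}$ beyond this description of its points.

The spectral Hecke stack is $BG\times_{\g/G}BG=\Omega\g/G$. The category of line operators is $\IC(\Omega\g/G)$ under convolution. Its unit $\delta$ is the pushforward of $\omega_{BG}$, and from now on $\mc A=\End(\delta)$. The Hecke correspondence $Z\times_{Z^{\RS}}Z$ has two projections $p_1,p_2$ to $Z$ and a residue map $q$ to $\Omega\g/G$, and $(p_1,q)$ identifies it with $Z\times_{BG}\Omega\g/G$. A line operator $\mc K$ acts on $\mc B$ by
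\[\mc K*\mc F=p_{1*}\big(q^!\mc K\otimes^!p_2^!\mc F\big).\]
Since $\delta$ acts as the identity, we obtain an action of $\mc A$ on $\mc B$. Let $\alpha\colon H^\bullet(\mc A)\to\Ext^\bullet(\mathrm{id}_{\mc B})$ be the induced map.

\begin{remark}\label{signs}
The usual sign conventions, for connecting maps or for the order of $p_1$ and $p_2$, affect our formulas only by the substitution $\xi\mapsto-\xi$ on $\g$. We fix them so that no sign appears in Lemma \ref{residue}. The other choice relabels $V$ as $-V$. The automorphism $t\mapsto-t$ exchanges the corresponding categories, so their equivalence classes do not depend on the choice.
\end{remark}

\subsection{The Moduli Space of Vacua}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\pi\colon\Omega\g\to\Omega\g/G$ be the quotient map, so that $\pi^!\delta=\delta_\g$. The Koszul resolution is $G$-equivariant, and taking $G$-invariants is exact. By Lemma \ref{ext}, the functor $\pi^!$ therefore identifies
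\begin{equation}\label{invariants}
H^\bullet(\mc A)=\Sym(\g[-2])^G\ \subset\ \Sym(\g[-2])=\Ext^\bullet(\delta_\g).
\end{equation}
This is a polynomial ring on generators $e_1,\dots,e_r$ of positive even degree.

The vector bundle $\g/G$ is a commutative group over $BG$, and hence so is its loop group $\Omega\g/G$. Thus convolution is symmetric monoidal, and the $\mathbb E_2$-structure on $\mc A$ comes from a commutative one. Since $\CC[e_1,\dots,e_r]$ is a free commutative dg algebra, up to homotopy there is a unique map from it to $\mc A$ inducing \eqref{invariants}, and this map is an equivalence. Finally,
\[H^0(\mc A[t,t^{-1}])=\CC[\widetilde e_1,\dots,\widetilde e_r]\cong\OO(\h^*/W),\]
and this algebra acts on $\mc B[t,t^{-1}]$ through its inclusion in $\mc A[t,t^{-1}]$.
\end{proof}

\begin{remark}
The algebra $\Sym(\g[-2])^G$ is also the algebra of classical local observables \cite[Section 3.1]{EY}. Parity shows that quantizing it cannot change the space of vacua, which depends only on the cohomology ring. Let $\mc A_\hbar$ be an $\hbar$-complete $\mathbb E_4$-algebra over $\CC[[\hbar]]$ reducing to $\Sym(\g[-2])^G$. By the long exact sequence, $\hbar$ is surjective on the odd cohomology of $\mc A_\hbar$, which therefore vanishes by the derived Nakayama lemma. Hence the $e_i$ lift to the commutative ring $H^\bullet(\mc A_\hbar)$. The monomials in these lifts define a map of $\hbar$-complete complexes $\CC[[\hbar]][e_1,\dots,e_r]\to\mc A_\hbar$ which is an equivalence modulo $\hbar$, and so is an equivalence. Thus $H^\bullet(\mc A_\hbar)\cong\CC[[\hbar]][e_1,\dots,e_r]$ as a graded ring.
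\end{remark}

\subsection{The Residue Formula}
Call a chart $f\colon S\to Z$ \emph{framed} if it comes with a trivialization of $P|_{S\times x}$. Any chart has a smooth cover by a framed one, namely the total space of $P|_{S\times x}$, which is affine. On a framed chart $\phi(x)$ is an element of $\g^*$, so there is a graded ring homomorphism
\[\mathrm{ev}^*\colon\Sym(\g[-2])\to\OO(\Sing(S)),\qquad p\mapsto p(\phi(x)).\]
If $p$ is invariant, the function $p(\phi(x))$ does not depend on the framing, and it is defined on every chart.

The framing also identifies $S\times_{Z^{\RS}}Z$, the base change of $p_1$ along $f$, with $S\times\Omega\g$. The second projection becomes a map
\[a\colon S\times\Omega\g\to Z\qquad\text{with}\qquad a_0=f.\]
The next lemma contains all the geometry in the proof.

\begin{lemma}\label{residue}
For $\xi\in\g$, the class $da(\xi)\in H^1(S;f^*\TT_Z)$ is the function $\phi\mapsto\langle\phi(x),\xi\rangle$. That is, $da(\xi)=\mathrm{ev}^*\xi$.
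\end{lemma}

\begin{proof}
For an affine $S'\to S$, the sequence \eqref{residue_sequence} and the framing give a fiber sequence
\[\g\otimes\OO(S')[-1]\xrightarrow{\ \partial\ }\Gamma(S'\times C;\g_P\otimes K_C)\to\Gamma(S'\times C;\g_P\otimes K_C(x)).\]
A lift of $S'\to S$ to $S\times_{Z^{\RS}}Z$ consists of a second connection $\nabla+\lambda$ on $P$ and a nullhomotopy of the image of $\lambda$ in the third term. Taking the residue of the nullhomotopy identifies such pairs with the points $\eta$ of the first term, which are the $S'$-points of $\Omega\g$. In these terms $\lambda=\partial\eta$, so
\[a(\eta)=(P,\nabla+\partial\eta).\]
Now take $S'=S\times D$ and $\eta=\varepsilon\xi$. We find that $da(\xi)$ is the image of $\partial\xi\in H^1(S\times C;\g_P\otimes K_C)$. An Arthur parameter $\phi$, over any classical base, is an $\OO$-linear map $\g_P\to\OO$, so it commutes with the connecting maps of \eqref{residue_sequence}. By \eqref{serre}, the value of $da(\xi)$ at $\phi$ is
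\[\textstyle\int_C\langle\phi,\partial\xi\rangle=\int_C\partial\langle\phi(x),\xi\rangle=\langle\phi(x),\xi\rangle.\qedhere\]
\end{proof}

\begin{prop}\label{formula}
For every framed chart $f\colon S\to Z$ and every $p\in\Sym(\g[-2])^G$,
\[f^!\,\alpha(p)=\sigma_S\big(p(\phi(x))\big)\,f^!\qquad\text{in }\Ext^\bullet(f^!).\]
\end{prop}

\begin{proof}
Base change along $f$ gives $f^!(\mc K*\mc F)\cong\Phi_a(\pi^!\mc K)(\mc F)$, naturally in $\mc K$ and $\mc F$. Taking $\mc K=\delta$ and using \eqref{invariants}, we get $f^!\alpha(p)=\rho_a(p)$. It is therefore enough to show that
\[\rho_a(p)=\sigma_S(\mathrm{ev}^*p)\,f^!\]
for all $p\in\Sym(\g[-2])$, invariant or not. Both sides are ring homomorphisms in $p$, so we may take $p=\xi\in\g$. Then Lemma \ref{natural}(iii), equation \eqref{chart} and Lemma \ref{residue} give, in turn,
\[\rho_a(\xi)=\at(da(\xi))=\sigma_S(da(\xi))\,f^!=\sigma_S(\mathrm{ev}^*\xi)\,f^!.\qedhere\]
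\end{proof}

\subsection{Restriction to an Arbitrary Vacuum}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Choose equations $q_1,\dots,q_m\in\Sym(\g)^G$ for $V$. On every chart, the functions $c_i=q_i(\phi(x))$ are equations for $\Arth^V_G(C)$. Let $\mc F\in\mc B[t,t^{-1}]$. By Lemma \ref{telescope}, $\mc F$ lies in $\mc B[t,t^{-1}]_V$ if and only if
\begin{equation}\label{vacuum_condition}
\mc F[\alpha(\widetilde q_i)^{-1}]=0\quad\text{for all }i.
\end{equation}
By the same lemma, $\mc F$ satisfies the singular support condition if and only if
\begin{equation}\label{ss_condition}
(f^!\mc F)[\sigma_S(\widetilde c_i)^{-1}]=0\quad\text{for all }i\text{ and all charts }f\colon S\to Z.
\end{equation}
Identities between natural transformations extend $\CC[t,t^{-1}]$-linearly, and pullback commutes with telescopes. Moreover a $\CC[t,t^{-1}]$-module is zero exactly when its underlying sheaf is zero, which can be tested on a smooth cover. By \eqref{change}, it is therefore enough to impose \eqref{ss_condition} on framed charts. On a framed chart, Proposition \ref{formula} gives
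\[(f^!\mc F)[\sigma_S(\widetilde c_i)^{-1}]\cong f^!\big(\mc F[\alpha(\widetilde q_i)^{-1}]\big).\]
Since framed charts cover $Z$, conditions \eqref{vacuum_condition} and \eqref{ss_condition} are equivalent. This proves (2).

If $V$ is conical, choose the $q_i$ to be homogeneous. The same argument, with $t$ and the tildes omitted, proves (3).
\end{proof}

\section{Consequences}\label{consequences_section}
We note two facts which follow at once. The first says that it does not matter where the local operators are inserted.

\begin{corollary}
The subcategory $\mc B[t,t^{-1}]_V$ is independent of the point $x\in C$.
\end{corollary}

\begin{proof}
The map $y\mapsto\chi(\phi(y))$ from the connected projective curve $C$ to the affine variety $\h^*/W$ is constant. So $\Arth^V_G(C)$ does not depend on $x$.
\end{proof}

The second recovers the description in \cite[Section 1.4]{EY} in terms of observables on the boundary.

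\begin{corollary}
A compact object $\mc F\in\mc B$ has nilpotent singular support if and only if the $H^\bullet(\mc A)$-module $\Ext^\bullet(\mc F)$ has set-theoretic support contained in $\{0\}$.
\end{corollary}

\begin{proof}
By compactness $H^\bullet\Hom(\mc F,\mc F[e_i^{-1}])=\Ext^\bullet(\mc F)[e_i^{-1}]$, so this localization vanishes if the telescope does. Conversely, if the localization vanishes then a power of $e_i$ kills $\mathrm{id}_{\mc F}$, and the telescope is zero. Now apply Lemma \ref{telescope} and Theorem \ref{main}(3).
\end{proof}

For general objects the condition on $\Ext^\bullet(\mc F)$ is not preserved by infinite direct sums. The tensor product of Definition \ref{restriction_def} is the notion used in the proof in \cite{EY}, and in Theorem \ref{main}.

\appendix
\section{Two Standard Reformulations}\label{appendix}

\subsection{Restriction via Telescopes}\label{telescope_appendix}

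\begin{proof}[Proof of Lemma \ref{telescope}]
For an $\mc A$-module $M$ we have $H^\bullet(M[a^{-1}])=H^\bullet(M)[a^{-1}]$. So $M\in\Amod_I$ exactly when all the $M[a_i^{-1}]$ vanish. This subcategory is closed under colimits and shifts, and $\Amod$ is generated by its unit, so it is a two-sided tensor ideal. Put
\[\Gamma_i=\mathrm{fib}(\mc A\to\mc A[a_i^{-1}]),\qquad\Gamma=\Gamma_1\otimes\cdots\otimes\Gamma_m.\]
Each $\Gamma_i$ lies in the ideal $\Amod_{(a_i)}$, so $\Gamma\in\Amod_I$.

Let $M\in\Amod_I$, and let $N$ be any module. As $a_i$ is invertible on $N[a_i^{-1}]$,
\[\Hom(M,N[a_i^{-1}])\cong\Hom(M[a_i^{-1}],N[a_i^{-1}])=0.\]
Removing one factor of $\Gamma$ at a time gives $\Hom(M,\Gamma\otimes N)\cong\Hom(M,N)$. Thus $\Gamma\otimes-$ is right adjoint to the inclusion of $\Amod_I$. This is an adjunction of right $\Amod$-module categories with invertible unit, so it remains an adjunction with invertible unit after applying $-\otimes_{\Amod}\mc C$. Hence the restriction embeds in $\mc C$ as the full subcategory on which $\Gamma\otimes\mc F\to\mc F$ is an isomorphism.

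If all the $\mc F[a_i^{-1}]$ vanish, then $\Gamma_i\otimes\mc F\to\mc F$ is an isomorphism for each $i$, so $\mc F$ lies in this subcategory. Conversely, $(\Gamma\otimes\mc F)[a_i^{-1}]\cong\Gamma[a_i^{-1}]\otimes\mc F=0$.
\end{proof}

\subsection{The Hochschild--Kostant--Rosenberg Class}\label{hkr_appendix}
In \cite[Appendix G]{AG} the map $H^1(S;\TT_S)\to\mathrm{HH}^2(S)$ is obtained by including the Lie algebra of the inertia group of $S$ in its algebra of distributions. Let us check that it is $\theta\mapsto\at(\theta)$.

Let $Y$ be a quasi-smooth affine $S$-scheme with a section $i$, and let $\varpi\colon S\times_YS\to S$ be its loop group. Adjunction and base change identify $\End(i_*\omega_S)$ with the complex $\Hom(\omega_S,\varpi_*\omega_{S\times_YS})$ of distributions on this group. The tangent complex of the group along its unit is $i^*\TT_{Y/S}[-1]$. Regarding tangent vectors as distributions gives a map
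\[\kappa_Y\colon H^1(S;i^*\TT_{Y/S})\to\Ext^2(i_*\omega_S),\]
which is natural in the pointed $S$-scheme $Y$.

For $Y=S\times S$, pointed by the diagonal, $i_*\omega_S$ is the integral kernel of the identity functor, and $\kappa_Y$ is the map of \cite{AG}. For $Y=S\times D$, the Koszul resolution computes the loop group as $S\times\Spec\CC[y]$ with $y$ in degree $-2$. The tautological tangent vector gives the distribution $\partial/\partial y$, which is $\pr_D^!\beta$ by the proof of Lemma \ref{ext}.

Now let $\theta\in H^1(S;\TT_S)$. The map $\gamma=(\pr_S,\theta)\colon S\times D\to S\times S$ is a map of pointed $S$-schemes which takes the tautological tangent vector to $\theta$. By naturality,
\[\kappa_{S\times S}(\theta)=\gamma_*\pr_D^!\beta.\]
By the projection formula, the functor with integral kernel $\gamma_*\pr_D^!M$ is $\Phi_\theta(M)$. So this class is $\rho_\theta(\beta)=\at(\theta)$. The choice of orientation for loops can only contribute an overall sign, which is covered by Remark \ref{signs}.

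\end{document}
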